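\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lema}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{On the topological pressure of hard spheres in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the thermodynamic limit of the Ruelle pressure $P(\beta)$ for identical hard spheres on a three dimensional torus, at every density below close packing. The pressure per particle tends to $+\infty$ for $\beta<1$ and vanishes for $\beta\geq1$. More precisely, a torus of side $L$ carries ergodic measures of entropy at least $e^{cL}$ that satisfy Pesin's formula up to a relative error $e^{-cL}$.
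\end{abstract}

\maketitle

\section{Introduction}

In the theory of Sinai, Ruelle and Bowen, the fluctuations of the instability of a chaotic flow are encoded by one convex function, the pressure of the unstable Jacobian. For a gas of elastic balls it is defined as follows.

\begin{Def}\label{pressure}
An orbit is \emph{regular} if it has no tangential collision and no ball ever touches two others at once. An invariant probability $\mu$ is \emph{regular} if it is carried by a compact invariant set of regular orbits. Let $h(\mu)$ be its entropy and $\lambda^+(\mu)$ the integrated sum of its positive Lyapunov exponents. The \emph{pressure} at $\beta\in\R$ is
$$P(\beta)=\sup\{h(\mu)-\beta\lambda^+(\mu):\ \mu\text{ regular}\}.$$
\end{Def}

Simultaneous collisions of disjoint pairs commute. Thus, once incoming and outgoing states are identified, the flow is smooth near the support of a regular measure. Admitting more measures can only increase $P$, so our lower bounds hold for any wider definition. The number $P(0)$ is a topological entropy.

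For hyperbolic flows the theory goes back to Bowen and Ruelle \cite{BR}. For a gas, the basic question is whether these quantities are extensive, that is, of the order of the number $N$ of particles at fixed density. The entropy of the Liouville measure is extensive at low density, by the work of Sinai and Chernov; see the survey \cite{Ch}. Burago, Ferleger and Kononenko \cite{BFK} proved that the topological entropy of a compact nondegenerate semi-dispersing billiard is finite. Their argument depends on the maximal number of collisions, and does not decide extensivity.

Van Beijeren and Dorfman \cite{vBD} computed a mean field pressure for the dilute random Lorentz gas, and found that in large systems it is valid only very near $\beta=1$. They proposed the corresponding problem for gases of moving particles, and noted that the pressure should vanish for $\beta>1$. To our knowledge, the thermodynamic limit for hard spheres was not known for any $\beta<1$.

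Here we solve this problem in dimension three. The pressure is superextensive for every $\beta<1$ and every density. In particular, there is no limiting pressure function whose slope at $\beta=1$ gives the entropy per particle.

The closest earlier construction is that of Burago and Ivanov \cite{BI}, who showed that $m$ identical balls in $\R^3$ can collide $2^{\lfloor m/2\rfloor}$ times. We use their tree of almost orthogonal contacts and their interleaving of collision times, in a quantitative form that we prove in full. We make the tree spin, and the centrifugal force makes its last contact chaotic. This gives a doubly exponential expansion on a set whose volume is much larger than the inverse of that expansion. The remaining difficulty is to repeat this rare event at polynomial intervals of time, losing almost no entropy. For that we use variational shadowing, a classical tool for billiards with small scatterers (see \cite{Bo}). We do not claim that the rate $e^{cL}$ is sharp, and we do not treat discs, for which exponentially many collisions were recently obtained by Qiu \cite{Q}.

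Section~\ref{main} states the results and collects two formulas. In Section~\ref{tree} we study the spinning tree and prove Theorem~\ref{C}. Section~\ref{shadow} contains the shadowing argument, and Section~\ref{closing} builds the pseudo-orbits to which it is applied. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{end}.

\section{Main results}\label{main}

Consider $N$ balls of unit mass and unit diameter in $\R^3/L\Z^3$, with $\sum v_i=0$ and $\sum|v_i|^2=N$. Let $\Phi^t$ be the flow and $P_{N,L}$ its pressure. Fix $0<\varphi_0<\varphi_1<\pi/\sqrt{18}$, the last number being the density of close packing, and assume
\begin{equation}\label{density}
\varphi_0\leq \frac{\pi N}{6L^3}\leq\varphi_1 .
\end{equation}

\begin{maintheorem}\label{A}
There is $c>0$ such that, for all large $L$ and all $N$ satisfying \eqref{density},
$$P_{N,L}(\beta)\geq\tfrac12(1-\beta)e^{cL}\quad\text{for }0\leq\beta\leq1-2e^{-cL},\qquad P_{N,L}(\beta)=0\quad\text{for }\beta\geq1.$$
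Hence $P_{N,L}(\beta)/N\to+\infty$ for every $\beta<1$.
\end{maintheorem}

This follows from the existence of measures with very large entropy that almost attain equality in Ruelle's inequality.

\begin{maintheorem}\label{B}
There is $c>0$ such that, for all large $L$ and all $N$ satisfying \eqref{density}, some regular ergodic measure $\mu$ satisfies
$$h(\mu)\geq e^{cL}\qquad\text{and}\qquad\lambda^+(\mu)\leq(1+e^{-cL})\,h(\mu).$$
\end{maintheorem}

The mechanism is local. For an orbit segment $(q(t),v(t))$, $t_0\leq t\leq t_1$, put $B=\partial q(t_1)/\partial v(t_0)$ and call $\J=|\det B|$ its \emph{Jacobian}.

\begin{maintheorem}\label{C}
Let $J$ be large and consider $2J+3$ balls of unit diameter in $\R^3$. There are a time $t\leq1$ and a set of initial states of Lebesgue measure at least $2^{-J^6}$, with all speeds at most $2$, whose orbits on $[0,t]$ have Jacobian at least $\exp(2^{J/3})$.
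\end{maintheorem}

The letters $c,C$ denote positive constants independent of $J$ and $L$. We write $\|\wedge D\Phi\|$ for the norm of the derivative on the full exterior algebra. Its exponential growth rate is $\lambda^+$. The \emph{itinerary} of a segment is its sequence of colliding pairs.

\subsection{The derivative of the flow}

Take $m$ balls of unit diameter. At a collision with relative velocity $w$ and normal speed $u>0$, the derivative of the flow has the standard form
$$\delta q^+=R\,\delta q^-,\qquad\delta v^+=R(\delta v^-+K\delta q^-).$$
Here $R$ is an orthogonal reflection and $\langle K\xi,\xi\rangle=u|\pi(\xi_i-\xi_k)|^2$, where $i,k$ are the colliding balls and $\pi$ projects along $w$ onto the contact plane. So $K\geq0$ and $\|K\|=2|w|^2/u$.

Along variations with $\delta q(t_0)=0$ we have $\delta q=W\delta v$, where $W$ is symmetric and positive for $t>t_0$. A free motion of duration $s$ adds $sI$ to $W$, and a collision replaces $W$ by $R(W^{-1}+K)^{-1}R$. Therefore
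\begin{equation}\label{jac}
\J=\det W(t_1)\prod_\alpha\det\big(I+K_\alpha W(t_\alpha-)\big),
\end{equation}
where the product runs over the collisions $\alpha$.

\begin{Lema}\label{distortion}
Let $\rho$ be small and $m\leq1/\rho$. Consider a segment with $t_1-t_0\leq1$ and speeds at most $2$. Suppose that its normal speeds are at least $\rho$, and that $t_0$, $t_1$ and the collision times are $\rho$-separated. Then $\|\wedge D\Phi^{t_1-t_0}\|\leq\rho^{-Cm}\J$. If another segment has the same itinerary, and its endpoints, collision times and collision points are $\rho^C$-close to those of the first, then the two Jacobians differ by at most a factor $2$.
\end{Lema}

\begin{proof}
Since the derivative is symplectic, it equals
$$\begin{pmatrix}I&0\\W(t_1)^{-1}&I\end{pmatrix}\begin{pmatrix}0&B\\-(B^{T})^{-1}&0\end{pmatrix}\begin{pmatrix}I&0\\\widetilde W^{-1}&I\end{pmatrix},$$
where $\widetilde W$ is the final value of $W$ for the reversed segment. We have $W(t_1),\widetilde W\geq\rho I$. Also $|\delta q|$ is nondecreasing when $\delta q(t_0)=0$, so the singular values of $B$ are at least $\rho$. This gives the first claim.

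Measure the distance between positive matrices by the least $d$ with $e^{-d}W\leq W'\leq e^dW$. Inversion, conjugation by $R$ and addition of a nonnegative matrix do not increase it. Just before and just after each collision, $\rho^CI\leq W\leq I$. So the errors caused by changing the durations and the matrices $R,K$ merely add up over the at most $1/\rho$ collisions. The second claim follows from \eqref{jac}.
\end{proof}

\subsection{The action}

Let the balls have diameter $\sigma$. A \emph{chain} on $[t_0,t_1]$ consists of continuous paths $x_i(t)$ of the centres and a finite set of \emph{events} $\alpha$. An event is a time $t_\alpha\in(t_0,t_1)$ and a pair of balls at distance $\sigma$ at that time. Each path is affine between consecutive events of that ball, and these affine pieces are the \emph{flights}. On a torus we lift the paths to $\R^3$. The \emph{action} is
$$\mathcal A=\sum_{\text{flights}}\frac{|\Delta x|^2}{2\Delta t}.$$

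A \emph{displacement} $\zeta$ shifts the time of each event $\alpha$ by $\theta_\alpha$ and the positions of its two balls by $\xi_{\alpha,i},\xi_{\alpha,k}$. It also shifts the initial and final configurations by $\xi_0,\xi_1$, with $\theta=0$ there. It is \emph{admissible} if the result is again a chain. If all events of the original chain are elastic collisions, with normal speeds $u_\alpha$, then for admissible $\zeta$
\begin{gather}
\mathcal A(\zeta)-\mathcal A(0)=\langle v(t_1),\xi_1\rangle-\langle v(t_0),\xi_0\rangle+\mathcal E(\zeta),\label{action}\\
\mathcal E(\zeta)=\sum_{\text{flights}}\frac{|\Delta\xi-v\Delta\theta|^2}{2(\Delta t+\Delta\theta)}+\sum_\alpha\frac{u_\alpha}{2\sigma}|\xi_{\alpha,i}-\xi_{\alpha,k}|^2.\notag
\end{gather}
Indeed, the action of a flight of velocity $v$ changes by $\langle v,\Delta\xi\rangle-\frac12|v|^2\Delta\theta$ plus its term in $\mathcal E$. Sum by parts. The coefficient of $\theta_\alpha$ vanishes by conservation of energy. What remains at $\alpha$ is $-u_\alpha\langle n,\xi_{\alpha,i}-\xi_{\alpha,k}\rangle$, with $n$ the unit normal. This equals the term in $\mathcal E$, because both relative positions have length $\sigma$.

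\begin{Lema}\label{unique}
Two orbit segments in $\R^3$ on the same time interval, with the same itinerary and the same initial and final configurations, coincide.
\end{Lema}

\begin{proof}
By \eqref{action}, each has action at least that of the other. So $\mathcal E=0$, and corresponding flights have the same velocity.
\end{proof}

\section{Proof of Theorem C}\label{tree}

In this section the diameter is $1$. We put
$$m=2J+3,\qquad M=3\cdot2^J-2,\qquad\eps=2^{-J^3},\qquad\tau=\eps^{3J},\qquad\tau_*=2^{1-J}\tau.$$
We also fix constants $0<\kappa'\ll\kappa\ll1$, small enough for Lemma~\ref{separation}, and the vectors $V=(1,0,\frac1{10})$ and $V'=(0,\kappa,1)$. They span a plane $\Pi$ that contains no coordinate axis.

\subsection{A spinning tree}

Consider the points
$$S_j=(\lceil j/2\rceil,\lfloor j/2\rfloor,0)\quad(0\leq j\leq J+1),\qquad S_j'=S_j+(0,0,(-1)^j)\quad(1\leq j\leq J+1).$$
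For $0\leq j\leq J$, let edge $2j$ join $S_j$ to $S_{j+1}$, and let edge $2j+1$ join $S_{j+1}$ to $S'_{j+1}$. The last edge, $2J+1$, is denoted by $*$. Adjacent edges are orthogonal, and nonadjacent vertices are at distance at least $\sqrt2$. If $e<f$ are adjacent edges, we call $e$ a \emph{parent} of $f$. So $2j+1$ has the parent $2j$, and $2j+2$ has the parents $2j$ and $2j+1$.

Turn the edges slightly, one after the other, keeping their lengths. We do this so that the unit vectors along adjacent edges $e<f$, issued from the common vertex, have inner product $-2\eps^{f-e}$. The vertices move by at most $C^J\eps$. Then rotate the tree so that $(3,3,1)$ becomes a positive multiple of $V$, and call the vertices $X_1,\dots,X_m$. On the original vertices the function $3x+3y+z$ takes the distinct values $3j$ and $3j+(-1)^j$. Hence $|\langle V,X_i-X_k\rangle|\asymp|X_i-X_k|$.

Let $\nu$ be a unit normal to $\Pi$, and define
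$$V_i=V+\frac{\kappa'}{m}\,\nu\times X_i=c_i(V+s_iV').$$
Then $V_i-V_k\perp X_i-X_k$, and $|c_i-1|,|s_i|\leq C\kappa'$. The $V'$-coordinate of $\nu\times X$ is proportional to $\langle V,X\rangle$. So, with absolute constants,
\begin{equation}\label{slopes}
|s_i-s_k|\asymp|V_i-V_k|\asymp\frac{\kappa'}m|X_i-X_k|.
\end{equation}

For an edge $e$ joining balls $i,k$, put $y_e=\frac12(|x_i-x_k|^2-1)$ and $g_e=|V_i-V_k|^2$. The gaps $y_e$ obey three rules.
\begin{itemize}
\item Between collisions, $\ddot y_e=|v_i-v_k|^2$.
\item A collision at $e$ reverses $\dot y_e$.
\item A collision of normal speed $u$ at an adjacent edge adds to $\dot y_e$ the product of $u$ and the inner product of the two edges. We call this a \emph{kick}.
\end{itemize}

\subsection{Collision times}

Let $b_j=3-2^{1-j}$ and $\T_{2j+1}=[-b_j,b_j]\cap(-b_j+2^{1-j}\Z)$. Let $\T_{2j}$ be the set of midpoints of consecutive points of $\T_{2j+1}$. Since $b_{j+1}-2^{-j}=b_j$, the midpoints of consecutive points of any $\T_e$ form the disjoint union of the sets $\T_f$ over the parents $f$ of $e$. Note that $\#\T_{2J}=M$.

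Put $u_*=g_*\tau_*$ and $u_e=\eps^{e-2J-1}u_*$, so that $u_e\leq\eps^{J-1}$. For $e\neq*$ we use the time $t/\tau$ and the variable $Y_e=y_e/(u_e\tau)$, whose model is $\bar Y_e=\operatorname{dist}(\cdot,\T_e)$. For the last edge we use the time $s=(t+b_J\tau)/\tau_*$ and the variable $Y_*=y_*/(u_*\tau_*)$, whose initial model is $1+s^2/2$.

The \emph{window} is the time interval $[-30\tau,30\tau]$. At its initial time, start from the state $(X_i,V_i)$ and adjust it so that each $Y_e$ and its derivative agree with their models. This can be done edge by edge, since the graph is a tree, and it changes the state by less than $\eps^{6}$. Let $U$ be the ball of radius $\eps^{7J}$ around the adjusted state. Its volume is at least $2^{-CJ^5}$. Almost every orbit is defined for all times, with finitely many collisions in bounded intervals, one at a time and nontangential \cite{Al}. We consider only these orbits.

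\begin{Lema}\label{hammer}
For initial states in $U$ the following hold.
\begin{enumerate}
\item In the window, $|x_i-X_i|\leq\eps^5$ and $|v_i-V_i|\leq\eps^5$.
\item For $e\neq*$, the collisions at $e$ correspond bijectively to the points of $\tau\T_e$. They occur within $\sqrt\eps\,\tau$ of these points, with normal speeds $u_e(1+O(\sqrt\eps))$.
\item The edge $*$ has at most $M+1$ collisions.
\item Nonadjacent balls stay at distance at least $6/5$ for all $t\in\R$. Outside the window, each $y_e$ exceeds $\eps^{7J}$ and increases with $|t|$.
\end{enumerate}
\end{Lema}

\begin{proof}
We argue by induction on the collisions in the window. Suppose that so far each edge $e$ has had at most $2M$ collisions, with normal speeds at most $M^2u_e$. Then (1) holds so far. Hence only adjacent balls have collided, and the inner products of adjacent edges have their chosen values up to a relative error $C\eps^3$.

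Let $e\neq*$. Between collisions, $0\leq Y_e''\leq Cg_e\tau/u_e\leq CM\eps$. Kicks from edges $f>e$ change $Y_e'$ by at most $CM^3\eps^2$ in total. Put $\eta_e=M^{2e+2}\eps$, which is less than $\sqrt\eps$. Assume, by induction on $e$, that the parents satisfy (2) with error $\eta_{e-1}$. Their kicks change $Y'_e$ by $-2+O(\eta_{e-1})$, at times within $\eta_{e-1}$ of the local maxima of $\bar Y_e$.

Unfold $Y_e$ and $\bar Y_e$ by changing sign at each of their zeros. This removes the jumps of the derivatives at the zeros. As long as the unfolded functions differ by less than $1/(10M)$, they have the same sign at each kick, because the local maxima of $\bar Y_e$ are at least $1/M$. Their derivatives then differ by at most $CM\eta_{e-1}$, except on the intervals between the true and model kicks. These intervals have total length at most $CM\eta_{e-1}$. So the functions differ by at most $CM\eta_{e-1}\ll\eta_e$, and the comparison persists. This proves (2) with error $\eta_e$.

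The gap $y_*$ is convex between kicks, so a kick separates any two of its collisions. This gives (3). The function $Y_*$ satisfies
\begin{equation}\label{last}
Y_*''=1+O(\eps)\ \text{ between kicks and collisions},\qquad Y_*'\text{ jumps by }-2+O(\sqrt\eps)\text{ at kicks}.
\end{equation}
The kicks occur within $M\sqrt\eps$ of $s=\frac12,\frac32,\dots,M-\frac12$. At $s=0$ we have $Y_*=1+o(1)$ and $Y_*'=o(1)$, and there is no earlier collision. Thus $|Y_*'|\leq3.1M$ on $[0,M]$ and $|Y_*'|\leq CM$ in the whole window. This closes the induction.

The window continues for more than $4M$ units of $s$ after $s=M$. So at its end $Y_*$ is large and increasing. The other gaps are increasing there too, and all gaps are decreasing at the initial time. Convexity gives (4) for adjacent balls. For the other pairs, use (1), \eqref{slopes} and the identity
$$|X_i-X_k+t(V_i-V_k)|^2=|X_i-X_k|^2+t^2|V_i-V_k|^2.\qedhere$$
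\end{proof}

\subsection{Expansion at the last edge}

The next lemma proves Theorem~\ref{C}.

\begin{Lema}\label{expansion}
For almost every initial state in $U$, the Jacobian over the window is at least $\exp(2^{J/3})$.
\end{Lema}

\begin{proof}
By \eqref{last}, on a subinterval of $[0,M]$ of length $d$ without collisions at $*$, the derivative $Y_*'$ changes by $-d+O(1)$. The first collision therefore has bounded time and speed. If a collision has speed $w$, the next comes after a time $d\leq2w+C$, provided this time still lies in $[0,M]$. Its speed is $w'=d-w+O(1)$. Hence
$$w'\leq w+C\qquad\text{and}\qquad w'\leq d+C.$$
So the $n$-th collision occurs before $s=Cn^2$, and there are at least $c\sqrt M$ collisions. Two consecutive intervals between collisions contain two kicks, so one of them has length $d\geq1/3$.

Consider such an interval. The collisions at the other edges satisfy
$$\sum\|K_\alpha\|\leq CJM\eps/\tau_*\ll1/\tau.$$
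At a collision $\|W^{-1}\|$ increases by at most $\|K_\alpha\|$, and in free motion it solves $\dot x=-x^2$. So at the end of the interval
$$\|W^{-1}\|\leq\frac1{d\tau_*}+\sum\|K_\alpha\|\leq\frac2{d\tau_*}.$$
The collision that ends the interval has $\|K\|\geq g_*/(w'u_*)=1/(w'\tau_*)$. Its factor in \eqref{jac} is at least $1+d/(2w')\geq1+c$. All other factors of the product are at least $1$, and $W(30\tau)\geq\tau_*I$. Thus $\log\J\geq c\sqrt M-CJ^5$.
\end{proof}

\subsection{A family of passages}

Put $\rho_0=2^{-J^6}$ and $\delta=2^{-J^7}$. A \emph{passage} is an orbit starting in $U$, as above.

\begin{Prop}\label{family}
There is a finite set $\mathcal W$ of passages, with pairwise different itineraries, such that:
\begin{enumerate}
\item their Jacobians satisfy $\J_\omega\geq\exp(2^{J/3})$ and $\sum_{\omega\in\mathcal W}\J_\omega^{-1}\geq2^{-J^9}$;
\item their states at time $-30\tau$ agree up to $\delta$, and so do their states at time $30\tau$;
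\item in each passage the normal speeds are at least $\rho_0$, and the collision times and the ends of the window are $c\rho_0$-separated;
\item the distance between two balls at time $t\in\R$ is at least $1+c\rho_0\min(1,d)$, where $d$ is the distance from $t$ to the collision times of that pair.
\end{enumerate}
\end{Prop}

\begin{proof}
Discard a passage if, at some time of the window, two gaps are at most $\rho_0$, or one edge has both $y_e\leq\rho_0$ and $|\dot y_e|\leq\rho_0$. Then one of these conditions holds, with $C\rho_0$ in place of $\rho_0$, at a neighbouring time of a fixed grid of mesh at most $\rho_0$ in the window. Among the states allowed by Lemma~\ref{hammer}(1), each such condition defines a set of volume at most $C^m\rho_0^2$. The flow preserves volume, so we have discarded a volume at most $C^m\rho_0$. This is less than half of $U$.

The remaining passages satisfy (3). On a maximal interval where $y_e\leq\rho_0$, there are no kicks and $|\dot y_e|>\rho_0$. So that interval contains a collision at $e$, and (4) follows.

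By the pigeonhole principle, some set $U'$ of remaining initial states satisfies (2) and has volume at least $2^{-CJ^8}$. Split $U'$ into sets $U_\omega$ according to the itinerary. By Lemma~\ref{unique}, the map sending an initial state to the pair of initial and final configurations is injective on $U_\omega$. Its Jacobian is $\J$, and its image has volume at most $C^m$. So $U_\omega$ contains a passage with $\J_\omega\leq2C^m/\operatorname{vol}U_\omega$, whenever $\operatorname{vol}U_\omega>0$. These passages form $\mathcal W$.
\end{proof}

\section{Shadowing}\label{shadow}

Consider chains on a torus, defined on a time interval of length $T$, with speeds at most $2$. Suppose that their lifts all start and end at one configuration $q_0$. Fix a velocity $v_0$ with zero total momentum, and put
$$H=\Big\{\xi:\ \langle\xi,v_0\rangle=0,\ \sum_i\xi_i=0\Big\}.$$
The \emph{defect} of a chain is the largest error in the elastic collision law at an event, or in the equalities $v(t_0)=v(t_1)=v_0$. For an arbitrary displacement, admissible or not, let
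$$Q(\zeta)=\sum_{\text{flights}}|\Delta\xi-v\Delta\theta|^2+\sum_\alpha|\xi_{\alpha,i}-\xi_{\alpha,k}|^2.$$

\begin{Def}\label{good}
A chain is \emph{$\rho$-good} if:
\begin{enumerate}
\item $T$, the number of balls and the number of events are at most $1/\rho$;
\item $\sigma$, $|v_0|$, the durations of the flights, and the normal speeds of approach and of separation at the events are at least $\rho$;
\item two balls are at distance at least $\sigma+\rho\min(1,d)$ at time $t$, where $d$ is the distance from $t$ to the events of that pair;
\item $Q(\zeta)\geq\rho|\zeta|^2$ whenever $\xi_0\in H$.
\end{enumerate}
\end{Def}

\begin{Prop}\label{shadowing}
For every large $A$ there is $A'$ with the following property, for all small $\rho$. Let $(\Gamma_k)_{k\in\Z}$ be $\rho$-good chains of defect at most $\rho^{A'}$, taken from a finite family. Then there are admissible displacements $\zeta_k$, with $|\zeta_k|\leq\rho^A$ and endpoints in $H$, such that the displaced chains, each reparametrized linearly to total speed $|v_0|$, form a regular orbit.
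\end{Prop}

\begin{proof}
Put $r=\rho^A$ and $F_k(\zeta)=\sqrt{2T\mathcal A_k(\zeta)}-\sqrt{2T\mathcal A_k(0)}$, where $\mathcal A_k$ is the action of $\Gamma_k$. Let $\zeta$ be admissible, with $|\zeta|\leq r$ and $\xi_0,\xi_1\in H$. Formula \eqref{action} holds up to an error $\rho^{A'-C}$, and its boundary terms have the same bound. By Definition~\ref{good},
\begin{equation}\label{twosided}
\eta|\zeta|^2-\delta'\leq F_k(\zeta)\leq\eta^{-1}|\zeta|^2+\delta',\qquad\eta=\rho^C,\quad\delta'=\rho^{A'-C}.
\end{equation}

Minimize $\sum_{|k|\leq p}F_k(\zeta_k)$ over such displacements, requiring consecutive endpoints to agree and the two outer endpoints to vanish. Put $\zeta_k=0$ for $|k|>p$. We show that the minimizer is interior, using the hole-filling device of elliptic regularity theory.

Fix $k_0$ and let $a_l=\sum_{|k-k_0|\leq l}|\zeta_k|^2$. Set to zero all variables of the chains with $|k-k_0|<l$, including the endpoints shared with their two neighbours. Minimality and \eqref{twosided} give
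$$\eta a_l\leq\eta^{-1}(a_l-a_{l-1})+(2l+3)\delta',$$
and so $a_{l-1}\leq(1-\eta^2)a_l+(2l+3)\delta'$. Iterating up to $l=\lceil\eta^{-3}\rceil$ yields
$$|\zeta_{k_0}|^2\leq(1-\eta^2)^l(2l+1)r^2+Cl^2\delta'<r^2$$
when $A'$ is large.

Thus the sum is stationary. Varying the time of an event gives conservation of energy there. Varying its positions gives conservation of momentum and an impulse along the normal. The signs of the normal velocities persist, so the event is an elastic collision. No overlap appears: within time $\rho/2$ of an event of a pair this follows from convexity of the distance along the adjacent flights, and elsewhere it follows from Definition~\ref{good}(3). So each displaced chain is a regular orbit segment. Its momentum is zero, since its centre of mass returns to its initial position.

The gradient of $F_k$ at the two endpoints is $\mp v/|v|$. At a junction the two unit velocities therefore have the same projection on $H$. Both have zero momentum and are close to $v_0/|v_0|$, so they are equal. Now reparametrize, and pass to a subsequential limit as $p\to\infty$.
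\end{proof}

\section{Closing the passages}\label{closing}

We rescale the torus to $\R^3/2\Z^3$, so that $\sigma=2/L$. We take $J=\lfloor c_0L\rfloor$, with a constant $c_0\ll\kappa^2\kappa'$. A number is \emph{moderate} if it is at most $2^{CJ^6}$. Any moderate multiple of $\delta$ is eventually smaller than any fixed power of $\rho_0$.

\subsection{A delay line}

Consider planar discs of diameter $\sigma$ centred at the points of a unit square lattice. Take a finite or infinite sequence of centres $H_j$, whose first term may be replaced by a fixed point $P$. Suppose that consecutive terms are at distance between $1/10$ and $2$, and that the angle $H_{j-1}H_jH_{j+1}$ is always at most $2\pi/3$.

Given points $x_j$ in the discs, replace each intermediate $x_j$ by the boundary point of its disc whose outer normal bisects the directions from $x_j$ to $x_{j-1}$ and $x_{j+1}$. This map is a $C\sigma$-contraction in the supremum norm. Its fixed point is a polygon obeying the reflection law. It depends continuously on $P$, and a change $k$ steps away affects a vertex by at most $(C\sigma)^k$. In all cases below the sides meet no other discs, so the polygon is a billiard orbit.

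\begin{Lema}\label{delay}
Let $D_0,D_1,D_2$ be discs whose centres form a right angle at $D_0$ with unit sides. Let $\gamma$ be the orbit from $P$ with itinerary $D_0D_1D_0D_1\cdots$. For every $\ell\geq CJ^{16}$ there is a polygon from $P$ to $P$, of length $\ell+O(\delta)$, with the following properties. Its first and last sides are the first side of $\gamma$. Its other sides lie within $\sigma$ of the segments joining the centre of $D_0$ to those of $D_1$ and $D_2$. Its intermediate vertices lie on the boundaries of these discs and obey the reflection law up to $O(\delta)$, with incidence angles bounded away from $\pi/2$.
\end{Lema}

\begin{proof}
The \emph{excess} of a side is its length minus $1-\sigma$. Let $x=(x_j)$ be the orbit with itinerary $\cdots D_1D_0D_2D_0D_1\cdots$, where $x_0\in D_2$, and let $E$ be its total excess. For $j\geq1$, let $\sigma\psi_j/2$ be the signed distance of $x_j$ from the line through the centres of $D_0$ and $D_1$. Then $\psi_1\asymp1$, with a suitable choice of sign. For $j\geq2$ the reflection law reads
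$$\psi_j=p_j\psi_{j-1}+q_j\psi_{j+1},\qquad p_j,q_j\asymp\sigma.$$
Since $\psi$ is bounded, it is positive and $\psi_{j+1}\asymp\sigma\psi_j$. Hence the total excess of the sides after $x_j$ is comparable to $\sigma\psi_j^2$, and the incidence angle at $x_j$ is $O(\psi_j)$.

For $k\geq0$ let $x^k$ be the orbit with itinerary
$$\cdots D_1D_0\,D_2\,D_0(D_1D_0)^k\,D_2\,D_0D_1\cdots,$$
indexed from the first $D_2$. Write its total excess as $2E-a_k$. By symmetry it has a perpendicular collision at the index $j=k+1$.

Let $x',x''$ be the orbits $x,x^k$, in either order, and let $\mathbf u_l$ be the unit direction of the side of $x'$ ending at $x'_l$. Convexity of the norm and of the discs gives
$$\sum_{l\leq j}\big(|x''_l-x''_{l-1}|-|x'_l-x'_{l-1}|\big)\geq\langle\mathbf u_j,x''_j-x'_j\rangle,$$
because $\langle\mathbf u_l-\mathbf u_{l+1},x''_l-x'_l\rangle\geq0$ for $l<j$. The right side is nonnegative for $x'=x^k$, and at least $-C\sigma\psi_j^2$ for $x'=x$. It follows that $a_k\asymp\sigma\psi_{k+1}^2$. Thus $a_0\asymp\sigma$ and $a_{k+1}\asymp\sigma^2a_k$.

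Put $n=J^7$. For $0\leq k\leq n$, cut from $x^k$ a \emph{block} of $10n$ sides, from $D_0$ to $D_0$, with at least $n$ sides before and after the visits to $D_2$. Move its ends to the point of $D_0$ closest to $D_1$. Its length is a constant minus $a_k$, up to $(C\sigma)^n$. Truncate $\gamma$ at $D_0$ after about $n$ sides, and move its end in the same way.

Concatenate the truncated $\gamma$, then $Z$ blocks, then any number of periods between $D_0$ and $D_1$, and finally the truncated $\gamma$ reversed. The reflection law holds at the junctions up to $(C\sigma)^{n-1}$. By greedy expansion, every number in $[0,2]$ equals $\sum_{k<n}d_ka_k+O(a_{n-1})$, with integers $0\leq d_k\leq C\sigma^{-2}$. Fix $Z=\lceil Cn\sigma^{-2}\rceil$. Use $d_k$ blocks of type $k$, and blocks of type $n$ for the rest. The extra periods add arbitrary multiples of $2(1-\sigma)$. So every length beyond $Cn^2\sigma^{-2}=O(J^{16})$ is attained up to $O(\delta)$.
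\end{proof}

\subsection{The return}

Let $G=\{1,a,b,ab\}$ be the group of isometries of the torus generated by
$$a(x,y,z)=(-x,-y,z),\qquad b(x,y,z)=(x,1-y,-z).$$
The axes of $a$ are the vertical lines over $\Z^2$. The axes of $b$ are the lines $y\in\frac12+\Z$, $z\in\Z$. The map $ab$ moves every point by at least $1$. We describe one copy of a motion, and add its three images under $G$. A ball then collides with its own image exactly as it would with a fixed cylinder of diameter $\sigma$ around an axis. In planes perpendicular to the axes we have the setting of Lemma~\ref{delay}.

Scale the passages by $\sigma$, in space and time, and translate them by $p=(\frac12,\frac14,\frac12)$. Fix $\omega_0\in\mathcal W$. We send each of its balls back along its outgoing line, with the help of two balls that are initially at rest.

\smallskip
\emph{First split.} Project to the $xy$-plane. For $P$ near $(1-\frac{\sqrt3}4,\frac14)$, let $n_1(P)$ and $n_2(P)$ be the initial directions of the planar orbits from $P$ with the itineraries
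$$(1,0),(0,0),(1,0),\dots\qquad\text{and}\qquad(1,1),(0,1),(1,1),\dots.$$
They are continuous, and within $O(\sigma)$ of the directions to $(1,0)$ and $(1,1)$. The outgoing line of ball $i$ crosses transversally the circle that has these two points as a diameter. By the intermediate value theorem, it contains a point $P$ with $n_1(P)\perp n_2(P)$, within $O(\sigma)$ of that crossing. Place the first helper so that ball $i$ hits it from $P$ with the horizontal normal $n_1(P)$. The helper leaves horizontally along the first orbit. The ball keeps its vertical velocity, and its projection follows the second orbit.

\emph{Second split.} When the ball reaches $y=\frac12$, it hits the second helper, placed directly above it. This helper leaves vertically towards an axis of $b$. In its plane $x=\mathrm{const}$ it follows the period two orbit between the axes $(y,z)=(\frac12,1)$ and $(\frac12,0)$. The ball continues horizontally.

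\emph{One exception.} For the ball $i_0$ with the largest $s_i$, we define $n_2$ by the itinerary $(1,1),(0,0),(1,0),(0,0),\dots$, and we make the second split at the second crossing of $y=\frac12$. This ball hits the axis over $(1,1)$ while it is still rising.

\smallskip
Up to small errors, the two splits take place at $(0.567,0.25,0.507)$ and $(0.711,0.5,0.564)$. The exceptional ball hits its axis at height $0.680$, and has its second split at $(0.5,0.5,0.821)$.

After its last split, each of the three balls moves in a plane perpendicular to a family of axes. We call these planar motions \emph{branches}. Fix $T_0=CJ^{16}$ with $C$ large. If a branch starts at time $t$, use Lemma~\ref{delay} to bring it back to its starting point at time $T_0-t$, with reversed velocity. This changes its speed by $O(\delta)$. For horizontal branches we take the three discs at corners of the unit square. For vertical branches we take $D_2$ at $(y,z)=(\frac32,1)$.

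The splits are now undone, the helpers stop at their original positions, and the passage $\omega_0$ is run backwards around time $T_0$. The balls then leave along the reversed incoming lines. The map $(x,y,z)\mapsto(1-x,y,1-z)$ preserves the axes and $p$, and its linear part sends $-V_i$ to $c_i(1,-\kappa s_i,\frac1{10}+s_i)$. So the same construction, with new helpers and no exceptional ball, returns these balls too. The passage starts again around time $2T_0$.

We obtain a chain of $20m$ balls on $[-\frac1{100},2T_0-\frac1{100}]$. Let $(q_0,v_0)$ be its initial state. It has zero momentum by symmetry. The chain contains eight passages, four direct and four reversed. Replace the events of each of them, independently, by those of any element of $\mathcal W$, keeping all other events and the endpoints. This gives a family $\mathcal C$ of chains, indexed by $\mathcal W^8$. Their defects are $O(\delta)$, by Proposition~\ref{family}(2). They need not be symmetric.

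\begin{Lema}\label{separation}
The chains of $\mathcal C$ satisfy (1)--(3) of Definition~\ref{good}, with $1/\rho$ moderate.
\end{Lema}

\begin{proof}
Within each passage we use Proposition~\ref{family}. The other events have normal speeds bounded below. So it suffices to show that, away from $p$ and from the planned collisions, balls stay at distance at least $2\sigma$. We treat the first half of the chain. The second half is its mirror image, without the exception. The helpers of each half, while at rest, are at a fixed distance from the paths of the other half, as the coordinates above show.

The constants in this proof are absolute. For $i\neq k$ put $\Delta=|s_i-s_k|$. By \eqref{slopes} and the choice of $c_0$,
$$\sigma\leq\sigma|X_i-X_k|\leq\kappa^2\Delta.$$
Call the paths of ball $i$ and its first helper, up to the first axes met by their branches, the \emph{skeleton} of $i$. We omit the part within $0.03$ of $p$.

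Ignore the exception for the moment. Up to $O(\sigma)$, the horizontal projections of the skeletons are uniformly bi-Lipschitz images of one planar tree, and the heights are Lipschitz functions on that tree. For the skeletons of $i$ and $k$, corresponding points differ horizontally by $O(\kappa\Delta)$ and vertically by at least $c\Delta$. For small $\kappa$, the skeletons are therefore at distance at least $c\Delta$.

They cross $y=\frac12$ transversally, at abscissae that differ by at least $c\kappa\Delta$. Indeed, the first split moves along the circle with nonzero speed as the horizontal slope $\kappa s_i$ varies, so the chord to $(1,1)$ turns with nonzero speed. After its first crossing, the exceptional ball is higher than every other skeleton, by at least the corresponding $c\Delta$. Its second crossing is far from the other crossings.

The skeletons lie in the unit cube, at heights in $(0.4,0.9)$. They come near images of skeletons only near vertical axes. There the images have the same heights as the originals, so only a ball and its own image can meet.

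The remaining part of a horizontal branch at height $z_0$, and the whole of a vertical branch at abscissa $x_0$, lie within $\sigma$ of the $G$-invariant sets
$$\{z\equiv\pm z_0,\ x\in\Z\text{ or }y\in\Z\}\qquad\text{and}\qquad\{x\equiv\pm x_0,\ y\in\tfrac12+\Z\text{ or }z\in\Z\},$$
with congruences modulo $2$. Sets of different types are at a fixed distance from each other, since $x_0$ and $z_0$ stay away from $\Z$. Sets of the same type are separated by the differences of heights or abscissae found above.

A skeleton approaches the side faces of the cube only at the heights of its own branches, or near height $0.680$ for the exceptional ball. It approaches the plane $y=\frac12$ only at its own crossings. So it avoids the sets of the other balls. Finally, a ball leaves the interior of the cube before its second helper comes back down to the height of their split. The same holds, in reversed time, on the return. All these distances are at least $c\kappa\Delta\gg\sigma$.
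\end{proof}

\subsection{Rigidity}

\begin{Lema}\label{rigid}
The chains of $\mathcal C$ satisfy (4) of Definition~\ref{good}, with $1/\rho$ moderate.
\end{Lema}

\begin{proof}
We write $\approx$ for equality up to a moderate multiple of $Q(\zeta)^{1/2}+\delta|\zeta|$. The two balls of an event have the same $\xi$ in this sense, and $\Delta\xi\approx v\Delta\theta$ along each flight.

The form $Q$ is unchanged if we add a translation to $\zeta$. It is also unchanged if we add a time shift, given by $\theta_\alpha=\vartheta$ and $\xi_\alpha=0$ at events and $\xi=-\vartheta v$ at the endpoints. It suffices to prove that $\zeta\approx0$ after subtracting such displacements. The condition $\xi_0\in H$ then shows that the subtracted displacements are also $\approx0$.

Outside the passages the chain is symmetric. Pull back the displacements of the four copies to the first one, and average them against a character $\chi$ of $G$. The relations along flights are preserved. At a collision with an axis of $g\in\{a,b\}$ we get $Dg\,\xi\approx\chi(g)\xi$ and $\theta=\chi(g)\theta$.

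Consider a branch that leaves with velocity $v$. Let $(\xi,\theta)$ and $(\hat\xi,\hat\theta)$ be the averaged displacements at its start and at its end. Write $\parallel$ and $\perp$ for components along and across its axes.
\begin{enumerate}
\item[(i)] Suppose $\chi(g)=1$. Then $\xi_\perp\approx0$ at all its collisions with axes, so they share one value $\vartheta$ of $\theta$ and one value of $\xi_\parallel$. Thus
$$\xi_\perp\approx(\theta-\vartheta)v,\qquad\hat\xi_\perp\approx-(\hat\theta-\vartheta)v,\qquad\xi_\parallel\approx\hat\xi_\parallel.$$
\item[(ii)] Suppose $\chi(g)=-1$. Then $\theta=0$ and $\xi_\parallel\approx0$ at these collisions, so they share one value of $\xi$. Thus
$$\xi_\parallel\approx\hat\xi_\parallel\approx0,\qquad\xi-\theta v\approx\hat\xi+\hat\theta v.$$
\end{enumerate}

\emph{Step 1: one ball and its two helpers.} Now let $(\xi,\theta)$ refer to the first split and $(\xi',\theta')$ to the second, with hats for the return. The subscript $h$ denotes horizontal components.

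Suppose $\chi(a)=1$. Following the first helper and the ball to their first axes shows that $\xi_h$ is approximately parallel to both $n_1$ and $n_2$. So $\xi_h\approx0$, and likewise $\hat\xi_h\approx0$. By (i), $\hat\theta\approx\theta$ and $\hat\xi_z\approx\xi_z$. Next, $\xi_h'$ is approximately $\theta'-\theta$ times the horizontal velocity at the second split, and both components of this velocity are bounded away from zero. The vertical branch gives $\xi'_y\approx0$ or $\xi'_x\approx0$. Hence $(\xi',\theta')\approx(\xi,\theta)$, and the same holds with hats. Using the vertical branch again, we get $\xi_z\approx0$ if $\chi(b)=1$, and $\theta\approx0$ if $\chi(b)=-1$.

Suppose $\chi(a)=-1$. By (ii), $\xi_z\approx\xi_z'\approx0$. The ball rises between the splits, so $\theta'\approx\theta$ and $\xi'\approx\xi$. The same holds with hats. For the exceptional ball, its collision with an axis between the splits gives moreover $\theta\approx\hat\theta\approx0$. The two horizontal branches have independent velocities, so (ii) gives $\hat\theta\approx-\theta$ and $\hat\xi\approx\xi$. If $\chi(b)=1$, the vertical branch gives $\xi_y\approx0$ and $\hat\theta\approx\theta$, whence $\theta\approx0$. If $\chi(b)=-1$, it gives $\xi_x\approx0$.

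In summary, let $\mathbf t_\chi=0,e_z,e_x,e_y$ when $(\chi(a),\chi(b))$ is $(1,1),(1,-1),(-1,1),(-1,-1)$, respectively. For ball $i$ there are numbers $d_i,\vartheta_i$, depending on $\chi$, with
\begin{equation}\label{modes}
\xi\approx\hat\xi\approx d_i\mathbf t_\chi,\qquad\theta\approx\vartheta_i,\qquad\hat\theta\approx\pm\vartheta_i.
\end{equation}
We put $d_i=0$ for the trivial character. If all these numbers are $\approx0$, so are the displacements of all events of the return. For the exceptional ball, $\vartheta_{i_0}\approx0$ unless $\chi$ is trivial. Subtracting a translation and a time shift, we may assume that $d_{i_0}\approx\vartheta_{i_0}\approx0$ for every $\chi$.

\emph{Step 2: the direct passages.} Let $D$ be the maximum of the $|d_i|$ and $|\vartheta_i|$, and let $\Theta$ be the maximum of $|\theta_\alpha|$ over these four passages. In each copy, let $w_i=\xi-\theta V_i$ at the first split of ball $i$. In the passage this ball has $O(M)$ flights, all with velocity $V_i+O(\eps)$. So a collision $\alpha$ between $i$ and $k$ satisfies
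$$w_i-w_k+\theta_\alpha(V_i-V_k)\approx O\big(M\eps(D+\Theta)\big).$$
By \eqref{slopes}, this first gives $\Theta\leq CmD$, up to the errors allowed in $\approx$. Choose one collision of the edge in each copy and average against $\chi$. For some number $\theta$,
$$(d_i-d_k)\mathbf t_\chi+(\theta-\vartheta_i)V_i-(\theta-\vartheta_k)V_k\approx O(\sqrt\eps\,D).$$
The vectors $V_i,V_k$ lie in $\Pi$ and make an angle at least $c/m$, and $\mathbf t_\chi\notin\Pi$ unless it is zero. So $d_i-d_k$ and $\vartheta_i-\vartheta_k$ are $\approx O(m\sqrt\eps D)$. The tree is connected and contains $i_0$. Hence $D\approx0$, and all displacements in the direct passages and in the first return are $\approx0$.

\emph{Step 3: the second half.} For the reversed passages, the corresponding vectors $w_i$ are now $\approx0$. The first estimate of Step 2 shows that all their displacements are $\approx0$. Following ball $i$ to its next split and using \eqref{modes} gives
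$$d_i\mathbf t_\chi+\vartheta_iV_i\approx O(\eps|\vartheta_i|)$$
for the second return. So these numbers are $\approx0$ as well. Finally, the first and last flights give $\xi_0\approx\xi_1\approx0$.
\end{proof}

\section{Proof of Theorems A and B}\label{end}

\subsection{The invariant measure}

By Lemmas~\ref{separation} and~\ref{rigid}, the chains of $\mathcal C$ are $\rho$-good with $1/\rho$ moderate. We may take $\rho\leq\rho_0^2$. Choose $A$ large enough for Lemma~\ref{distortion} and Proposition~\ref{shadowing}. For large $J$ the defects are below $\rho^{A'}$, so every sequence in $\mathcal C^\Z$ is shadowed.

Let $\Omega$ be the set of all sequences of displaced chains that satisfy the conclusion of Proposition~\ref{shadowing}. It is compact and shift invariant, and it factors onto $\mathcal C^\Z$. Its orbits form a compact invariant set of regular orbits.

The state at the start of a chain determines the element of $\Omega$. Indeed, the next junction is the unique crossing of $q_0+H$ near $q_0$ at a time close to $2T_0$, and the itineraries of the eight passages identify the symbol. The same holds backwards in time. Crossings of this section are separated in time. So the suspension of $\Omega$ maps to the phase space in a boundedly finite-to-one way, and entropy is preserved.

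Put
$$S=\sum_{\omega\in\mathcal W}\J_\omega^{-1},\qquad p_\omega=\frac1{S\J_\omega},\qquad\Lambda=\sum_{\omega\in\mathcal W}p_\omega\log\J_\omega\geq2^{J/3}.$$
Choose all passages independently with the law $(p_\omega)$, and lift this Bernoulli measure to an ergodic measure on $\Omega$. By Proposition~\ref{family}(1), its entropy per chain is at least
\begin{equation}\label{entropy}
-8\sum p_\omega\log p_\omega=8(\Lambda+\log S)\geq8\Lambda-8J^9.
\end{equation}

We now bound the expansion along one chain. During a window the four passages evolve independently. By Lemma~\ref{distortion}, a passage close to $\omega$ contributes at most $\log\J_\omega+J^C$ to $\log\|\wedge D\Phi\|$. The same is true of a reversed passage, since a symplectic matrix and its inverse have the same singular values. Outside the windows there are at most $J^C$ collisions and flights. Each has a derivative of moderate norm, in dimension $O(J)$. The changes of scale also contribute at most $J^C$. So the sum of the positive exponents per chain is at most
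\begin{equation}\label{exponents}
8\Lambda+J^C.
\end{equation}

\subsection{The remaining balls}

The $20m$ moving balls stay within $C\sigma$ of $O(m)$ segments of bounded length. Since $\varphi_1<\pi/\sqrt{18}$, for large $L$ a slightly dilated face centred cubic lattice gives a packing of the torus, without contacts, by at least $N+cL^3$ balls. Remove those within $C\sigma$ of the segments, with a larger constant $C$. There are only $O(m/\sigma)=O(L^2)$ of them. Keep $N-20m$ of the others, at rest. They never collide, and they contribute neither entropy nor nonzero exponents.

Return to unit diameter and to $\sum|v_i|^2=N$. The duration of a chain is then between $L^{-C}$ and $L^C$. By Abramov's formula, \eqref{entropy} and \eqref{exponents}, the resulting regular ergodic measure satisfies
$$h(\mu)\geq L^{-C}2^{J/3},\qquad\frac{\lambda^+(\mu)}{h(\mu)}\leq1+J^C2^{-J/3}.$$
Since $J=\lfloor c_0L\rfloor$, Theorem~\ref{B} follows.

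For $0\leq\beta\leq1-2e^{-cL}$, this measure gives
$$P_{N,L}(\beta)\geq\big(1-\beta-\beta e^{-cL}\big)h(\mu)\geq\tfrac12(1-\beta)e^{cL}.$$
For $\beta<0$ we have $P_{N,L}(\beta)\geq P_{N,L}(0)$. As $N\asymp L^3$, the pressure per particle diverges for every $\beta<1$.

For $\beta\geq1$, Ruelle's inequality $h(\mu)\leq\lambda^+(\mu)$ \cite{Ru} applies to regular measures and gives $P_{N,L}(\beta)\leq0$. Clear two parallel closed channels in the packing above. Let two balls move along them with opposite velocities, and keep the others at rest. This periodic orbit has no collisions, so $h=\lambda^+=0$. Hence $P_{N,L}(\beta)=0$, and Theorem~\ref{A} is proved.\qed

\end{document}
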